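# Balanced needles and a sharp, stable $L^p$ Li–Wang theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find, for every $1\le p<\infty$, the sharp upper bound for the bottom of the $p$-spectrum of an essentially non-branching $\mathsf{CD}(-(N-1),N)$ space with two ends of infinite volume. For $p>1$ we determine exactly when equality forces an $\mathsf{RCD}$ space to be a $\cosh$-warped product. In that range we prove quantitative stability and Gromov–Hausdorff almost rigidity, with no non-collapsing or diameter assumption.

## 1. Introduction

All measures have full support. Throughout, $1<N<\infty$, $n=N-1$ and $w(t)=\cosh^n t$. For $1\le p<\infty$ put
$$\lambda_p(X)=\inf_{0\ne f\in \mathrm{Lip}_c(X)}\frac{\int(\operatorname{lip}f)^p\,dm}{\int|f|^p\,dm},\qquad \Lambda_{p,N}=\lambda_p(\mathbb R,|\cdot|,w\,dt).$$
Thus $\lambda_2$ is the bottom of the spectrum (called $\lambda_1$ in [GM]), and our $\lambda_1$ is the Cheeger constant. Let $C_N(Y)$ be $\mathbb R\times Y$ with metric $dt^2+\cosh^2t\,d_Y^2$ and measure $w\,dt\otimes m_Y$. The fibre $Y$ may be a point.

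### Previous results

Li and Wang [LW1] considered complete $N$-manifolds with $N\ge3$, $\mathrm{Ric}\ge-(N-1)$ and $\lambda_2\ge N-2$. They proved that such a manifold either has only one end of infinite volume or is $C_N(Y)$ with $Y$ compact. Gigli and Marconi [GM, Theorem 1.1] extended this to $\mathsf{RCD}(-(N-1),N)$ spaces, with $Y$ a compact $\mathsf{RCD}(-(N-1),N)$ space. Ketterer's theorem on warped products [Ke] improves the fibre to $\mathsf{RCD}(-(N-2),N-1)$. This combination is the best non-smooth result I know.

On smooth manifolds and for $p=2$, there are extensions to weighted Poincaré inequalities and spectral Ricci bounds [LW2, CMMR, MP]. They neither contain nor follow from the results below. For $p\ne2$, Sung and Wang [SW] studied the ends of manifolds on which $\lambda_p$ takes its largest possible value $(n/p)^p$. Vargas Pallete and Viana [VV] showed that Fuchsian manifolds maximize the Cheeger constant among quasi-Fuchsian and acylindrical convex co-compact hyperbolic 3-manifolds.

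### New results

**Definition.** $X$ has a *finite neck* if there are closed sets $A_-,A_+$ with
$$m(A_\pm)=\infty,\qquad d(A_-,A_+)>0,\qquad m(X\setminus(A_-\cup A_+))<\infty .$$

Suppose a proper geodesic space has two ends of infinite volume: for some compact $K$, the set $X\setminus K$ has two components of infinite measure. Then it has a finite neck. Indeed, if $E$ is one of these components, split $\{d(\cdot,K)\ge1\}$ into its parts inside and outside $E$. The converse fails, as shown by $C_N(Y)$ with $Y$ non-compact of finite measure.

**Theorem A (sharp bound).** *If $X$ is an essentially non-branching $\mathsf{CD}(-(N-1),N)$ space with a finite neck, then $\lambda_p(X)\le\Lambda_{p,N}$ for every $p\in[1,\infty)$.*

For $p>1$, Section 3 shows that there is a number $N_p\in[2,\max\{3,p+1\}]$ such that
$$\Lambda_{p,N}=(n/p)^p\ \text{ if }N\le N_p,\qquad \Lambda_{p,N}<(n/p)^p\ \text{ if }N>N_p .$$
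Moreover $N_2=3$, and $\Lambda_{2,N}=N-2$ for $N\ge3$.

**Theorem B (rigidity and its exact range).** *Let $1<p<\infty$ and $N\ge N_p$. Let $X$ be an $\mathsf{RCD}(-(N-1),N)$ space with a finite neck. Then $\lambda_p(X)=\Lambda_{p,N}$ if and only if $X\cong C_N(Y)$ for an $\mathsf{RCD}(-(N-2),N-1)$ space $Y$ of finite measure. In that case $Y$ is compact if and only if $X$ has two ends of infinite volume.*

*For every $1<N<N_p$ this rigidity fails, even for spaces with two ends of infinite volume.*

**Theorem C (quantitative stability).** *Let $1<p<\infty$ and $N\ge N_p$. Let $X$ be as in Theorem A with $\lambda_p(X)>0$, and put $\delta=\Lambda_{p,N}-\lambda_p(X)$. There is a signed distance function $b$ with*
$$m(\{b>0\}\triangle A_+)<\infty,\qquad M:=m(\{|b|<1\})\in(0,\infty),$$
*such that for every $L\ge1$*
$$m|_{\{|b|<L\}}=\nu_L+\sigma_L,\qquad \sigma_L\ge0,\qquad \sigma_L(X)\le\omega_L(\delta)\,M .$$
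*Here $\nu_L$ is a non-negative superposition of the measures $w\,dt$ on unit speed geodesics $\gamma:(-L,L)\to X$ with $b(\gamma(t))=t$. The function $\omega_L$ depends only on $p,N,L$, and $\lim_{\delta\to0}\omega_L(\delta)=\omega_L(0)=0$. One can take*
$$\omega_L(\delta)=C\delta\ \text{ if }N>N_p,\qquad \omega_L(\delta)=C\sqrt\delta\ \text{ if }(p,N)=(2,3).$$

**Theorem D (almost rigidity).** *Let $1<p<\infty$ and $N\ge N_p$. Let $X_j$ be $\mathsf{RCD}(-(N-1),N)$ spaces with finite necks and $0<\lambda_p(X_j)\to\Lambda_{p,N}$. Let $b_j,M_j$ be given by Theorem C. There are sets $\Omega_j\subset\{|b_j|<1\}$ with $m_j(\Omega_j)/M_j\to1$ and the following property.*

*For any $x_j\in\Omega_j$, a subsequence of $(X_j,d_j,m_j/m_j(B_1(x_j)),x_j)$ converges in the pointed measured Gromov–Hausdorff (pmGH) sense to some $C_N(Y)$, with $Y$ an $\mathsf{RCD}(-(N-2),N-1)$ space. Along it, $b_j$ converges locally uniformly to the coordinate $t$.*

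The Gigli–Marconi–Ketterer theorem is the case of Theorems A and B in which $p=2$ and $X$ is $\mathsf{RCD}$ with two ends of infinite volume. To my knowledge, Theorems A and B for general $p$ are new even on smooth manifolds. So are Theorems C and D, even for $p=2$. Theorems A and C also dispense with infinitesimal Hilbertianity.

### Method

Witten–Yau [WY] and Cai–Galloway [CG] used minimizing hypersurfaces and comparison geometry to prove connectedness at infinity. We instead minimize $\int W(u)\,dm$ over 1-Lipschitz functions $u$ separating the neck, for a fixed bump function $W$. The first variation gives one linear constraint on each transport ray of the minimizer. That constraint implies the sharp inequality on the ray, with a remainder term.

## 2. Quoted results

**(T1)** A $\mathsf{CD}(-n,N)$ space is proper and geodesic. By Bishop–Gromov, $m(B_R(x))\le C(N,\rho,R)\,m(B_\rho(x))$. Taking a maximal $2\rho$-separated subset of a non-empty set $S$ gives
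$$m(\{d(\cdot,S)\le R\})\le C(N,\rho,R)\,m(\{d(\cdot,S)<\rho\}).\tag{1}$$

**(T2) Needle decomposition** ([CMo, §3], [CMi, §7, in particular Theorem 7.10]; see also [Li] for infinite measures). Let $X$ be essentially non-branching $\mathsf{CD}(-n,N)$ and let $b$ be 1-Lipschitz. Write $x\sim y$ if $|b(x)-b(y)|=d(x,y)$, and let $\mathcal T=\{x: x\sim y\text{ for some }y\ne x\}$.

There is $\mathcal T'\subset\mathcal T$ with $m(\mathcal T\setminus\mathcal T')=0$ on which $\sim$ is an equivalence relation. Its classes are unit speed geodesics $\gamma_\alpha:I_\alpha\to X$ with $b(\gamma_\alpha(t))=t$. There is a disintegration, consistent with this partition,
$$m|_{\mathcal T}=\int(\gamma_\alpha)_\#(h_\alpha\,dt)\,d\pi(\alpha).$$
For $\pi$-a.e. $\alpha$:

- $h_\alpha>0$ and $(h_\alpha^{1/n})''\le h_\alpha^{1/n}$ distributionally in the interior of $I_\alpha$;
- the ray is maximal, that is, its closure contains every point related by $\sim$ to one of its points.

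We extend $h_\alpha$ by zero.

**(T3) Calculus.** An $\mathsf{RCD}(K,N)$ space is essentially non-branching [RS], and $|\nabla f|=\operatorname{lip}f$ a.e. for Lipschitz $f$ [Ch]. A *local test function* is a locally Lipschitz $f$ with $\Delta f\in W^{1,2}_{loc}$. Such an $f$ lies in $H^{2,2}_{loc}$, and
$$\Gamma_2(f)=\tfrac12\boldsymbol\Delta|\nabla f|^2-\langle\nabla f,\nabla\Delta f\rangle m$$
is locally a measure. If $d_0$ is the essential dimension, then ([H]; see [GM, §4.1])
$$\Gamma_2(f)\ge\Big(|\mathrm{Hess}f|^2+\frac{(\Delta f-\operatorname{tr}\mathrm{Hess}f)^2}{N-d_0}+K|\nabla f|^2\Big)m\ge\Big(\frac{(\Delta f)^2}N+K|\nabla f|^2\Big)m.\tag{2}$$
When $d_0=N$, the term with denominator $N-d_0$ is omitted and $\Delta f=\operatorname{tr}\mathrm{Hess}f$. Conversely, suppose an $\mathsf{RCD}$ space satisfies the outer inequality for all test functions, with some $K$ and $N\geq1$. Then it is $\mathsf{RCD}(K,N)$ [EKS, AMS, CMi, Li].

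**(T4) Splitting** ([GM, Theorem 3.3 and Proposition 3.14], with $\psi_{\mathsf d}=\tanh$ and $\psi_{\mathfrak m}=n\tanh$). Let $X$ be $\mathsf{RCD}(-n,N)$, and let $b\in H^{2,2}_{loc}$ satisfy
$$|\nabla b|=1,\qquad\Delta b=n\tanh b,\qquad \mathrm{Hess}\,b=\tanh b\,(\mathrm{Id}-\nabla b\otimes\nabla b).$$
Then $X\cong C_N(Y)$ with $b=t$, and $Y$ is $\mathsf{RCD}(-n,N)$. For finite sums $f$ of products of Sobolev functions of $t$ and of $y$,
$$|\nabla f|^2=|\partial_tf|^2+\cosh^{-2}t\,|\nabla_Yf|^2 ,$$
and such sums are dense in $W^{1,2}$ ([GM, §§3.4–3.5], [GH]).

**(T5) Convergence** ([GMS]; [AH, Theorem 2.5 and Lemma 2.10]). Normalized pointed $\mathsf{RCD}(K,N)$ spaces form a pmGH-compact class, and Cheeger energies Mosco-converge along convergent sequences. Each $\psi\in\mathrm{Lip}_c(B_R(x))$ on the limit is the strong $W^{1,2}$-limit of uniformly Lipschitz functions $\psi_j\in \mathrm{Lip}_c(B_R(x_j))$. Consequently
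$$\int\langle\nabla\psi_j,\nabla f_j\rangle\,dm_j\to\int\langle\nabla\psi,\nabla f\rangle\,dm$$
whenever $f_j\to f$ locally uniformly with locally uniform Lipschitz bounds.

## 3. The model

We use the classical Riccati–Picone method and the idea of criticality; compare [PT]. In this section integrals are over $[0,\infty)$ and $T=\tanh t$.

By symmetry, $\Lambda_{p,N}$ is the infimum of the Rayleigh quotient over $\mathrm{Lip}_c([0,\infty))$, with no condition at $0$. Replacing $\psi$ by $\int_t^\infty|\psi'|$, we may restrict to non-negative, non-increasing $\psi$.

Let $V(t)=\int_0^tw$. The identity $\int\psi w=\int|\psi'|V$ and approximation of indicator functions give
$$\Lambda_{1,N}=\inf_{t>0}w(t)/V(t)>0,\qquad \Lambda_{1,2}=1 .$$
On any space, testing $\lambda_1$ with $|f|^p$ and using Hölder's inequality gives
$$\lambda_1\le p\,\lambda_p^{1/p}.\tag{3}$$

From now on let $p>1$, $p'=p/(p-1)$, $k=n/p$ and $\Lambda=\Lambda_{p,N}$. By (3), $\Lambda>0$.

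For a $C^1$ function $v\ge0$, Young's inequality gives $|\psi'|^p\ge-v(\psi^p)'-(p-1)v^{p'}\psi^p$. Integrating by parts,
$$\int|\psi'|^pw\ge\int\big(v'+nTv-(p-1)v^{p'}\big)\psi^pw.\tag{4}$$

For a bounded continuous function $\ell>0$ consider
$$v'=\ell-nTv+(p-1)|v|^{p'},\qquad v(0)=0,\tag{5}$$
with maximal interval $[0,R)$. The solution is positive on $(0,R)$. Once it exceeds $(2n/(p-1))^{p-1}$ it blows up in finite time. Hence blow-up persists under small changes of $\ell$ and $n$. Put
$$\phi(t)=\exp\Big(-\int_0^tv^{1/(p-1)}\Big),\qquad G=wv\phi^p .$$
Direct differentiation gives
$$(wv\phi^{p-1})'=\ell w\phi^{p-1},\qquad G'=(\ell\phi^p-|\phi'|^p)\,w.\tag{6}$$

If $R<\infty$, the first identity shows that $|\phi'|^{p-1}=v\phi^{p-1}$ is bounded. So $\phi$ and $G$ tend to $0$ at $R$. Extended by zero they are Lipschitz, and
$$\int|\phi'|^pw=\int\ell\phi^pw.\tag{7}$$

It follows that, for a constant $\ell=\lambda>0$,
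$$\text{the solution of (5) is global}\iff\lambda\le\Lambda.\tag{8}$$
Indeed, a global solution gives $\lambda\le\Lambda$ by (4). Blow-up persists for some $\lambda'<\lambda$, and then (7) gives $\Lambda\le\lambda'<\lambda$.

**Lemma 1.** *Always $\Lambda\le k^p$. The set of $n$ for which $\Lambda=k^p$ is an interval $(0,n_p]$, where*
$$1\le n_p\le p/J_p\le\max\{2,p\},\qquad J_p=\int(1-T^p)\,dt .$$
*Also $n_2=2$, and $\Lambda_{2,N}=n-1$ for $n\ge2$.*

We define $N_p=n_p+1$.

*Proof.* For $\beta>0$ the function $\cosh^{-(n+\beta)/p}$ is admissible by a cut-off argument. Since $\beta\int\cosh^{-\beta}\to1$ as $\beta\downarrow0$, its quotient is
$$k^p\Big(1+\frac\beta n\Big)^p\,\frac{\int T^p\cosh^{-\beta}}{\int\cosh^{-\beta}}=k^p\Big(1+\beta\Big(\frac pn-J_p\Big)+o(\beta)\Big).$$
So $\Lambda\le k^p$, strictly if $n>p/J_p$. We have $J_2=1$, while $J_p$ increases and $J_p/p$ decreases in $p$. Hence $p/J_p\le\max\{2,p\}$. For $n=1$, (3) gives $\Lambda=k^p$.

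For $\ell=k^p$, the substitution $v(t)=k^{p-1}y(nt)$ turns (5) into
$$y'=H(y)+\big(1-\tanh(s/n)\big)y,\qquad y(0)=0,\qquad H(y)=\frac1p-y+\frac{y^{p'}}{p'}.\tag{9}$$
The right side increases with $n$, and blow-up is an open condition. By (8) and ODE comparison, the set in question is an interval $(0,n_p]$.

For $p=2$ and $n\ge2$, the function $v=(n-1)T$ solves (5) with $\ell=n-1$. Thus $\Lambda\ge n-1$. At $n=2$ this equals $k^2$, so $n_2=2$. For $n>2$, the function $\cosh^{1-n}\in L^2(w\,dt)$ has quotient $n-1$. ∎

Let $\chi(t)=(1-|t|)_+$.

**Lemma 2.** *If $n\ge n_p$, the solution of (5) with $\ell=\Lambda+\varepsilon\chi$ blows up for every $\varepsilon\in(0,1]$. The associated functions $\phi_\varepsilon$ satisfy*
$$\int\phi_\varepsilon^pw\le C(p,N)\ \text{ if }n>n_p,\qquad \int\phi_\varepsilon^2w\le 5/\varepsilon\ \text{ if }p=n=2 .$$

*Proof. Case $n>n_p$.* Taking $v\equiv k^{p-1}$ in (4) gives $\int|\psi'|^pw\ge k^p\int(1-p(1-T))\psi^pw$. Since $\Lambda<k^p$, there are $c,C,\rho>0$ with
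$$\int(|\psi'|^p-\Lambda\psi^p)w\ge c\int\psi^pw-C\int_0^\rho\psi^pw.\tag{10}$$
Let $\psi_j$ be a normalized minimizing sequence of non-increasing functions. If the solution were global, (4) would give $\int\chi\psi_j^pw\to0$. By monotonicity $\int_0^\rho\psi_j^pw\to0$, contradicting (10). The bound on $\phi_\varepsilon$ follows from (7), (10) and $\phi_\varepsilon\le1$.

*Case $n=n_p$.* Suppose the solution is global, and let $y_\varepsilon$ be its rescaling. It solves (9) with an added non-negative forcing term that is positive near $0$. Let $y_0$ be the global solution of (9). Then $y_0<y_\varepsilon$ for $s>0$.

The function $H$ is convex, non-negative and vanishes only at $1$. A solution that reaches $1$ therefore crosses it and blows up. So $y_\varepsilon<1$.

With $C=\max\{1,p'-1\}$ we have $|H'(y)|\le C(1-y)$ and $H(y)\le C(1-y)^2$ on $[0,1]$. Put $a=1/(2C)$. Choose $S\ge1$ such that $1-\tanh(s/(n+1))\le a/(2s^2)$ for $s\ge S$. Then $1-a/s$ is a supersolution of (9) on $[S,\infty)$ for every parameter $n'\le n+1$.

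If $y_0(s_1)<1-a/s_1$ for some $s_1\ge S$, the same holds for all $n'$ slightly larger than $n$. The corresponding solutions are then global, contradicting the maximality of $n_p$. Hence $1-y_0\le a/s$ on $[S,\infty)$.

On that interval $z=y_\varepsilon-y_0$ satisfies $0<z\le a/s$. By convexity it also satisfies
$$z'\ge H'(y_0)z\ge-\frac z{2s}.$$
This gives $z\ge c\,s^{-1/2}$ with $c>0$, a contradiction.

*The bound for $p=n=2$.* By (6), $f=\phi_\varepsilon\cosh$ solves $f''=-\varepsilon\chi f$ on $[0,R)$, with $f(0)=1$ and $f'(0)=0$. So $f$ is concave, $f\le1$, and $f\ge1/2$ on $[0,1]$. It follows that $f'(1)\le-\varepsilon/4$, and $\int\phi_\varepsilon^2w=\int f^2\le R\le1+4/\varepsilon$. ∎

### The test functions

We use two families:

- **(a)** $\ell=\Lambda+\varepsilon$, for any $N>1$;
- **(b)** $\ell=\Lambda+\varepsilon\chi$, for $N\ge N_p$.

In both, $R<\infty$, by (8) and Lemma 2. Extend $\phi$ evenly and $G$ oddly to $\mathbb R$. The second identity in (6) then holds a.e. on $\mathbb R$.

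At $\varepsilon=0$ the solution of (5) is global. Its function $G_0$ is positive on $(0,\infty)$, and $G_0'(0)=\Lambda$. **Fix** $r=r(p,N)\in(0,\frac12)$ with $G_0'>0$ on $[-r,r]$, and put
$$W(t)=\big((r^2-t^2)_+\big)^2 .$$

As $\varepsilon\downarrow0$, $G\to G_0$ in $C^1$ on compact sets. So for each $L\ge1$ there are $\varepsilon_0,c\in(0,1)$, depending only on $p,N,L$, such that for $0<\varepsilon<\varepsilon_0$
$$G'\ge c\ \text{ on }[-r,r],\qquad G\ge c\ \text{ on }[r,L],\qquad |G'|\le1/c\ \text{ on }[-L,L].\tag{11}$$
Also $G\ge0$ on $[0,\infty)$.

## 4. The inequality on a balanced needle

**Lemma 3.** *Let $I$ be an open interval with $0\in\bar I$. Let $h$ be positive on $I$ and zero elsewhere, with $(h^{1/n})''\le h^{1/n}$ on $I$. Assume that $h$ is balanced:*
$$\int_{\mathbb R}W'h\,dt=0 .$$
*Let $L\ge1$, let $\phi$ belong to family (a) or (b) with $\varepsilon<\varepsilon_0$, and put $a=\operatorname{ess\,inf}_{(-L,L)}h/w$. Then*
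$$0\le\int_{-L}^L(h-aw)\,dt\le C(p,N,L)\,\mathcal D(h),\qquad \mathcal D(h):=\int_{\mathbb R}(\ell\phi^p-|\phi'|^p)\,h\,dt.\tag{12}$$
*Moreover*
$$h(t)\le2w(t)\int_{-1}^1h\qquad\text{for }|t|\ge1.\tag{13}$$

*Proof. Step 1: the function $g=h/w$ has a single peak, located in $(-r,r)$.* With $f=h^{1/n}$,
$$\big(\cosh^2t\,(f/\cosh t)'\big)'=(f''-f)\cosh t\le0 .$$
So $g^{1/n}$ is a non-negative concave function of $\tanh t$ on $I$. Hence $g\in BV_{loc}(\mathbb R)$. For some $t_0\in[-\infty,\infty]$, its derivative measure $Dg$ is non-negative on $(-\infty,t_0)$ and non-positive on $(t_0,\infty)$. This measure includes any jumps at the endpoints of $I$.

Let $U(t)=\int_{-\infty}^tW'w$. This function is even, positive on $(-r,r)$, zero elsewhere, and non-increasing on $[0,\infty)$. The balance condition reads
$$\int U\,Dg=0.\tag{14}$$
If $|t_0|\ge r$, then $Dg$ has one sign on $(-r,r)$, so $g$ is constant there by (14). The constant is positive because $0\in\bar I$. By concavity, $0$ is then a maximum point of $g$.

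So we may take $|t_0|<r$. Since $r<\frac12$ and $w\ge1$, monotonicity of $g$ on each side of $t_0$ gives (13). After a reflection we may assume $0\le t_0<r$.

*Step 2: a sign-definite formula for $\mathcal D$.* Put
$$\kappa=G(t_0)/U(t_0)\ge0,\qquad \Psi=G-\kappa U .$$
Then $\Psi(t_0)=0$ and $\Psi'\ge c$ on $[0,r]$. Also $\Psi=G\ge0$ on $[r,\infty)$ and $\Psi\le G\le0$ on $(-\infty,0]$. Thus $\Psi\,Dg\le0$. By (6) and (14),
$$\mathcal D(h)=\int G'g\,dt=-\int G\,Dg=-\int\Psi\,Dg=\int|\Psi|\,|Dg|.\tag{15}$$

*Step 3: lower bounds for $|\Psi|$.* We claim that on $[-L,L]$
$$|t-t_0|+\Big|1-\frac{U(t)}{U(t_0)}\Big|\le C\,|\Psi(t)|.\tag{16}$$
The first term is controlled by the following consequences of (11):

- on $[0,r]$, $|\Psi|\ge c|t-t_0|$;
- on $[-L,-r/2]\cup[r,L]$, $|\Psi|\ge|G|\ge cr/2$;
- on $[-r/2,0]$, $|\Psi|=|G|+\kappa U\ge c|t|+c\,t_0\,U(r/2)/U(0)$.

If $t_0\le r/2$, the second term is at most $\mathrm{Lip}(U)\,|t-t_0|/U(r/2)$. If $t_0>r/2$, use $G(t_0)\ge cr/2$, the bound $|G'|\le1/c$, and the identity
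$$G(t_0)\big(1-U/U(t_0)\big)=\Psi-\big(G-G(t_0)\big).$$
This proves (16).

*Step 4: conclusion.* Let $g_\pm$ be the limits of $g$ at $\pm L$ from inside, so that $a=\min\{g_-,g_+\}$. By Fubini, (15) and (16),
$$\int_{-L}^{t_0}(g-g_-)+\int_{t_0}^L(g-g_+)=\int_{(-L,L)}|t-t_0|\,|Dg|\le C\,\mathcal D(h).$$
By (14)–(16),
$$|g_+-g_-|=\Big|\int_{(-L,L)}\big(1-U/U(t_0)\big)\,Dg\Big|\le C\,\mathcal D(h).$$
Hence $\int_{-L}^L(g-a)\le C\,\mathcal D(h)$. Multiplying by $w\le w(L)$ gives (12). ∎

## 5. A distance function whose needles are balanced

In this section $X$ is as in Theorem A, and $\lambda_p(X)>0$.

For a continuous function $u$ with non-empty zero set, put $u^\sharp=\operatorname{sign}(u)\,d(\cdot,\{u=0\})$. Since $X$ is geodesic, $u^\sharp$ is 1-Lipschitz. If $u$ is 1-Lipschitz, then $|u^\sharp|\ge|u|$. Define
$$F(u)=\int W(u)\,dm,\qquad \mathcal C=\{u\text{ 1-Lipschitz}:\ F(u)<\infty,\ m(\{u>0\}\triangle A_+)<\infty\}.$$

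**Lemma 4.** *$F$ has a minimizer $b=b^\sharp$ in $\mathcal C$, and $m(\{|b|\le L\})<\infty$ for every $L$.*

*Proof.* Let $\rho=d(A_-,A_+)$ and $u_0=(d(\cdot,A_-)-\rho/2)^\sharp$. The set $\{|u_0|<\rho/2\}$ misses $A_-\cup A_+$. By (1), every set $\{|u_0|\le L\}$ has finite measure. So $u_0\in\mathcal C$.

Every $u\in\mathcal C$ has a zero, and $u^\sharp\in\mathcal C$ with $F(u^\sharp)\le F(u)$. Take a minimizing sequence $u_j=u_j^\sharp$. The measures $m(\{|u_j|<r/2\})$ are bounded. By (1), so are the measures of
$$S_j=\{|u_j|\le1\}\cup\{|u_0|\le1\}.$$

Let $\theta(t)=\min\{t_+,1\}$ and $f_j=\theta(u_j)-\theta(u_0)$. This bounded Lipschitz function vanishes outside a set of finite measure, and $\operatorname{lip}f_j\le2\cdot\mathbf 1_{S_j}$. A cut-off argument gives
$$\lambda_p(X)\int|f_j|^p\,dm\le2^p\,m(S_j).$$
We have $|f_j|=1$ on $(\{u_j>0\}\triangle\{u_0>0\})\setminus S_j$. Therefore $m(\{u_j>0\}\triangle A_+)\le C_0$, with $C_0$ independent of $j$.

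Choose a ball that meets each of $A_\pm$ in measure greater than $C_0$. Each $u_j$ takes both positive and non-positive values on it. By Arzelà–Ascoli, a subsequence converges locally uniformly to a 1-Lipschitz function $u$.

Fatou's lemma gives $F(u)\le\inf_{\mathcal C}F$, so $m(\{u=0\})<\infty$. It also gives $m(\{u>0\}\setminus A_+)\le C_0$ and $m(\{u<0\}\cap A_+)\le C_0$. Thus $u\in\mathcal C$, and $b=u^\sharp$ is a minimizer. The last assertion follows from (1). ∎

Apply (T2) to $b$. A point with $b\ne0$ is related by $\sim$ to any nearest point of $\{b=0\}$. Hence $X\setminus\mathcal T\subset\{b=0\}$, and by maximality $0\in\bar I_\alpha$ for a.e. $\alpha$. Each level set of $b$ meets $\mathcal T$ in a null set. Therefore
$$m=m|_{\{b=0\}}+\int(\gamma_\alpha)_\#(h_\alpha\,dt)\,d\pi(\alpha).\tag{17}$$

**Lemma 5.** *For $\pi$-a.e. $\alpha$, $\int W'h_\alpha\,dt=0$.*

*Proof.* We use the perturbation familiar from $L^1$ optimal transport; see [Kl]. By Lemma 4, every 1-Lipschitz $u$ with $|u-b|\le1$ belongs to $\mathcal C$. For these $u$, the function $W(u)$ vanishes outside one fixed set of finite measure. This justifies the differentiations below.

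The competitors $b+s$ give
$$\int W'(b)\,dm=0.\tag{18}$$

For a non-empty compact set $Z$, put
$$b_Z(x)=\min_{z\in Z}\big(b(z)+d(x,z)\big)\ge b(x),\qquad Z^\uparrow=\{b_Z=b\}.$$
For $0<s<1$ the function $u_s=\min\{b,b_Z-s\}$ is a competitor. We have $0\le(b-u_s)/s\le1$, and $(b-u_s)/s\to\mathbf 1_{Z^\uparrow}$ pointwise as $s\downarrow0$. Minimality and dominated convergence give
$$\int_{Z^\uparrow}W'(b)\,dm\le0.\tag{19}$$

Let $S\subset\mathcal T'$ be the union of the rays with $\int W'h_\alpha>0$, and let $Z\subset S$ be compact. Every point of $Z^\uparrow$ is related by $\sim$ to a point of $Z$. Hence
$$Z\subset Z^\uparrow\subset S\cup(\mathcal T\setminus\mathcal T').$$
By (19) and inner regularity of the finite measure $|W'(b)|\,m$, we get $\int_SW'(b)\,dm\le0$. So $\int W'h_\alpha\le0$ for a.e. $\alpha$. Equality follows from (17), (18) and $W'(0)=0$. ∎

## 6. Proofs of Theorems A and C

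Keep the setting of Section 5. Lemma 3 applies to almost every $h_\alpha$. Let $\phi$ belong to family (a) or (b), with $\varepsilon<\varepsilon_0$.

The function $\phi(b)$ is bounded, Lipschitz and supported in a set of finite measure. By a cut-off argument it is admissible for $\lambda_p(X)$. Outside the null set $\{|b|=R\}$ we have $\operatorname{lip}(\phi(b))\le|\phi'|(b)$. Since $\phi(0)=1$ and $\phi'(0)=0$, (17) gives
$$\ell(0)\,m(\{b=0\})+\int\mathcal D(h_\alpha)\,d\pi=\int(\ell\phi^p-|\phi'|^p)(b)\,dm\le\int\big(\ell(b)-\lambda_p(X)\big)\phi(b)^p\,dm.\tag{20}$$

**Proof of Theorem A.** Let $p>1$ and suppose $\lambda_p(X)>\Lambda$. Use family (a) with $\Lambda+\varepsilon<\lambda_p(X)$. The right side of (20) is negative, while the left side is non-negative by Lemma 3. This is a contradiction.

For $p=1$, (3) gives $\lambda_1(X)\le q\,\Lambda_{q,N}^{1/q}$ for all $q>1$. Using a fixed test function shows $\limsup_{q\downarrow1}\Lambda_{q,N}\le\Lambda_{1,N}$. Let $q\downarrow1$. ∎

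**Proof of Theorem C.** Put $a_\alpha=\operatorname{ess\,inf}_{(-L,L)}h_\alpha/w$. This is measurable in $\alpha$, being the infimum of $\int_Jh_\alpha/\int_Jw$ over rational intervals $J\subset(-L,L)$. If $a_\alpha>0$, then $(-L,L)\subset I_\alpha$. Define
$$\nu_L=\int a_\alpha\,(\gamma_\alpha)_\#\big(w\,dt|_{(-L,L)}\big)\,d\pi,\qquad \sigma_L=m|_{\{|b|<L\}}-\nu_L\ge0 .$$

Use family (b). By (12), (17) and (20),
$$\sigma_L(X)\le C\Big(\varepsilon M+\delta\int\phi_\varepsilon(b)^p\,dm\Big).$$
By (13), $\int\phi_\varepsilon(b)^p\,dm\le M\big(1+2\int_{\mathbb R}\phi_\varepsilon^pw\big)$. Neither $b$, $\sigma_L$ nor $C$ depends on $\varepsilon$. So we may take
$$\omega_L(\delta)=C\inf_{0<\varepsilon<\varepsilon_0}\Big[\varepsilon+\delta\Big(1+2\int_{\mathbb R}\phi_\varepsilon^pw\Big)\Big].$$
This vanishes at $\delta=0$ and tends to $0$ as $\delta\to0$.

The two rates follow from Lemma 2. If $N>N_p$, let $\varepsilon\downarrow0$. If $(p,N)=(2,3)$ and $\delta>0$, take $\varepsilon=\min\{\sqrt\delta,\varepsilon_0/2\}$ and use $\delta\le1$. ∎

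## 7. Proofs of Theorems B and D

**Lemma 6.** *If $X$ in Theorem C is $\mathsf{RCD}(-n,N)$, then for every $\psi\in\mathrm{Lip}_c(\{|b|<L\})$*
$$\Big|\int\big(\langle\nabla\psi,\nabla b\rangle+n\psi\tanh b\big)\,dm\Big|\le\big(\mathrm{Lip}(\psi)+n\|\psi\|_\infty\big)\,\sigma_L(\operatorname{supp}\psi),\tag{21}$$
$$\Big|\int\psi\,(1-|\nabla b|^2)\,dm\Big|\le\|\psi\|_\infty\,\sigma_L(\operatorname{supp}\psi).\tag{22}$$

*Proof.* By (T3), $|\nabla b|=1$ a.e. on $\mathcal T$. This gives (22).

At almost every point of almost every ray, and for all rational $s$,
$$|\nabla(b+s\psi)|=\operatorname{lip}(b+s\psi)\ge|1+s(\psi\circ\gamma_\alpha)'|.$$
Squaring and letting $s\to0$ from both sides gives $\langle\nabla\psi,\nabla b\rangle=(\psi\circ\gamma_\alpha)'$. So the contribution of $\nu_L$ to the integral in (21) is
$$\int a_\alpha\int_{-L}^L\big((\psi\circ\gamma_\alpha)\,w\big)'\,dt\,d\pi=0 .$$
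The contribution of $\sigma_L$ is bounded by the right side of (21). ∎

**Lemma 7.** *Let $X$ be $\mathsf{RCD}(-n,N)$ with $N\ge2$. Let $b$ be Lipschitz, with $|\nabla b|=1$ a.e. and $\Delta b=n\tanh b$. Then $X\cong C_N(Y)$ with $b=t$, and $Y$ is $\mathsf{RCD}(-(n-1),n)$.*

*Proof.* The function $b$ is a local test function. Put $T=\tanh b$, $\Pi=\mathrm{Id}-\nabla b\otimes\nabla b$ and $\tau=\operatorname{tr}\mathrm{Hess}\,b$. Since $\mathrm{Hess}\,b(\nabla b,\cdot)=0$, we have $\langle\mathrm{Hess}\,b,\Pi\rangle=\tau$. Also $|\Pi|^2=d_0-1$. Expanding the squares and using (2),
$$|\mathrm{Hess}\,b-T\Pi|^2+\frac{\big(nT-\tau-(N-d_0)T\big)^2}{N-d_0}=|\mathrm{Hess}\,b|^2+\frac{(nT-\tau)^2}{N-d_0}-nT^2\le0 .$$
If $d_0=N$, the same holds without the fractions, because $\tau=nT$. So $\mathrm{Hess}\,b=T\Pi$, and (T4) gives $X\cong C_N(Y)$ with $Y$ an $\mathsf{RCD}(-n,N)$ space.

It remains to improve the parameters of $Y$. For compact $Y$ this is Ketterer's theorem [Ke]. Following his idea, we compute $\Gamma_2$ on the warped product; the computation below does not need compactness.

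Let $u$ be a test function on $Y$, let $a\in\mathbb R$, and put $f(t,y)=u(y)+at^2/2$. By (T4),
$$|\nabla f|^2=\frac{|\nabla_Yu|^2}{\cosh^2t}+a^2t^2,\qquad \Delta f=\frac{\Delta_Yu}{\cosh^2t}+a(1+nt\tanh t).$$
So $f$ is a local test function on $X$.

Test the outer inequality of (2) against $\eta(t)\zeta(y)$. Here $0\le\zeta\in\mathrm{Lip}_c(Y)$, and $\eta\ge0$ is smooth with $\int\eta w=1$ and support shrinking to $\{0\}$. At $t=0$ we have $\partial_tf=0$ and
$$\tfrac12(\partial_t^2+n\tanh t\,\partial_t)|\nabla f|^2=a^2-|\nabla_Yu|^2 .$$
In the limit we obtain
$$\Gamma_2^Y(u)\ge\Big(-(n-1)|\nabla_Yu|^2+\frac{(\Delta_Yu+a)^2}{n+1}-a^2\Big)m_Y .$$
This is an inequality of measures, so we may take the pointwise supremum of the densities over $a\in\mathbb Q$. Since $\sup_a\big[(x+a)^2/(n+1)-a^2\big]=x^2/n$, the last assertion of (T3) finishes the proof. ∎

**Proof of Theorem B.** Suppose $\lambda_p(X)=\Lambda$. Theorem C gives $\sigma_L=0$ for all $L$. By Lemma 6, $|\nabla b|=1$ and $\Delta b=n\tanh b$. Since $N\ge N_p\ge2$, Lemma 7 gives the splitting. The measure of $Y$ is finite because $M<\infty$.

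Conversely, integrating the one-dimensional inequality along the lines $\mathbb R\times\{y\}$ gives $\lambda_p(C_N(Y))\ge\Lambda$. Theorem A then gives equality.

If $Y$ is compact, $C_N(Y)$ has two ends of infinite volume. If $Y$ is not compact, the complement of each box $[-\rho,\rho]\times K$, with $K$ compact, is connected. In that case there is only one end.

Finally let $n<n_p$. Choose $\theta\in(0,1)$ with $n/\theta\le n_p$, and consider
$$X=\big(\mathbb R,\ |\cdot|,\ \cosh^{n/\theta}(\theta t)\,dt\big).$$
The function $f=\cosh^{1/\theta}(\theta t)$ satisfies
$$f''/f=\theta\cosh^{-2}(\theta t)+\tanh^2(\theta t)\le1 .$$
So $X$ is $\mathsf{RCD}(-n,N)$, and it has two ends of infinite volume. By scaling and Lemma 1,
$$\lambda_p(X)=\theta^p\Big(\frac n{\theta p}\Big)^p=\Lambda_{p,N}.$$
An isomorphism $X\cong C_N(Y)$ would force $Y$ to be a point. But the density of $X$ is not a multiple of a translate of $w$. ∎

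**Proof of Theorem D.** Let $\delta_j=\Lambda-\lambda_p(X_j)$. Let $K(L)$ be a Bishop–Gromov constant with $m(B_{2L}(x))\le K(L)\,m(B_1(x))$. Choose $L_j\to\infty$ slowly enough, and $0<\zeta_j\to0$, so that
$$K(L_j)\,\omega_{L_j+1}(\delta_j)\le\zeta_j^2 .$$
Let $\sigma_j$ be the measure $\sigma_{L_j+1}$ on $X_j$.

If $d(x,y)<L_j$, then $m_j(B_{L_j}(y))\le K(L_j)\,m_j(B_1(x))$. Fubini's theorem therefore gives
$$\int\frac{\sigma_j(B_{L_j}(x))}{m_j(B_1(x))}\,dm_j(x)\le K(L_j)\,\sigma_j(X_j)\le\zeta_j^2M_j .$$
Hence the set
$$\Omega_j=\big\{x:\ |b_j(x)|<1,\ \ \sigma_j(B_{L_j}(x))\le\zeta_j\,m_j(B_1(x))\big\}$$
has measure at least $(1-\zeta_j)M_j$.

Let $x_j\in\Omega_j$, and divide $m_j$ and $\sigma_j$ by $m_j(B_1(x_j))$. Then $\sigma_j(B_{L_j}(x_j))\to0$, and $B_{L_j}(x_j)\subset\{|b_j|<L_j+1\}$. Along a subsequence, the spaces converge to an $\mathsf{RCD}(-n,N)$ space $(X,d,m)$, and $b_j$ converges locally uniformly to a 1-Lipschitz function $b$.

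Fix $\psi\in\mathrm{Lip}_c(X)$ and take $\psi_j$ as in (T5). Passing to the limit in (21) gives
$$\int\big(\langle\nabla\psi,\nabla b\rangle+n\psi\tanh b\big)\,dm=0.\tag{23}$$
Since $\psi$ is arbitrary, $\Delta b=n\tanh b$.

Next apply (21) to $\psi_jb_j$. By (22), $\int\psi_j|\nabla b_j|^2\,dm_j=\int\psi_j\,dm_j+o(1)$. Using (T5) with $f_j=b_j^2/2$, we obtain
$$\int\big(\psi+\langle\nabla\psi,\nabla(b^2/2)\rangle+n\psi\,b\tanh b\big)\,dm=0 .$$
Equation (23), applied to $\psi b$, is the same identity with $\psi|\nabla b|^2$ in place of the first term. Hence $|\nabla b|=1$ a.e. Lemma 7 completes the proof. ∎
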